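\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Soc{\operatorname{Soc}}
\def\pd{\operatorname{pd}}
\def\AGL{\operatorname{AGL}}
\def\m{\mathfrak m}
\def\fka{\mathfrak a}
\def\fkb{\mathfrak b}
\def\fkc{\mathfrak c}
\def\rmH{\mathrm H}
\def\rmr{\mathrm r}
\def\rmv{\mathrm v}

\title[Totally reflexive modules and Bass numbers]{Totally reflexive modules and Bass numbers of $n$-$\AGL$ rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

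\begin{document}
\maketitle

\begin{abstract}
One-dimensional Cohen-Macaulay local rings are stratified by the rank $n$ of the Sally module of a canonical ideal. For every $n$ we find the maximal growth of the Betti numbers of a module $M$ with $\Ext^i_R(M,R)=(0)$ for $i\gg0$. They are eventually constant for $n\le3$, eventually linear for $n=4$, and $O(\lambda^i)$ with $\lambda+\lambda^{-1}=n-2$ for $n\ge5$. All these bounds are attained by totally reflexive modules. We also prove that the Bass numbers of a non-Gorenstein ring increase strictly if $n\le4$, or if the embedding dimension is at least $\binom n2+2$. This answers a question of Huneke for these rings. Finally, we show that in rank two the vanishing of $\Ext^{>0}_R(M,R)$ no longer forces $M$ to be totally reflexive.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Almost Gorenstein local rings (AGL rings) were introduced by Barucci and Fr\"oberg \cite{BF} and developed in \cite{GMP, GTT} as a first step from Gorenstein rings toward arbitrary Cohen-Macaulay rings. Chau, Goto, Kumashiro, and Matsuoka \cite{CGKM} placed them at the start of an infinite sequence of classes. The purpose of this paper is to determine what the position of a ring in this sequence says about its homological algebra.

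Let $(R,\m,k)$ be a one-dimensional Cohen-Macaulay local ring. We assume throughout that $R$ has a {\it canonical fractional ideal}, that is, a module $K$ with $R\subseteq K\subseteq\overline R$ which is isomorphic to the canonical module. We put $\fkc=R:R[K]$. By \cite[Theorem 2.5]{CGKM}, the length of $R/\fkc$ is the rank of the Sally module of a canonical ideal.

\begin{defn}
We call $n=\ell_R(R/\fkc)$ the {\it rank} of $R$, and say that $R$ is an {\it $n$-$\AGL$ ring}.
\end{defn}

Rank $0$ means Gorenstein, and rank $1$ means AGL but not Gorenstein. In rank $1$, the vanishing of $\Ext^i_R(M,R)$ for $i\gg0$ forces $\pd_RM<\infty$, so that $R$ is G-regular (\cite[Section 4]{GTT}). Goto, Isobe, and Taniguchi \cite{GIT} asked how much of the theory of AGL rings passes to rank $2$. They proved the same conclusion when $K/R$ is not $R/\fkc$-free (\cite[Theorem 5.1]{GIT}), and they showed by means of two-generated Ulrich ideals that it fails in general. Our first result tells what replaces G-regularity in every rank. We write $\beta_i(M)$ for the Betti numbers of a finitely generated module $M$.

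\begin{thm}\label{A}
Let $R$ be an $n$-$\AGL$ ring with $n\ge2$, and suppose that $\Ext^i_R(M,R)=(0)$ for $i\gg0$.
\begin{enumerate}[$(1)$]
\item If $n\le3$, then $\beta_i(M)$ is eventually constant.
\item If $n=4$, then $\beta_i(M)$ is eventually a polynomial in $i$ of degree at most one.
\item If $n\ge5$, then $\beta_i(M)=O(\lambda_n^i)$, where $\lambda_n$ is the larger root of $\lambda^2-(n-2)\lambda+1$.
\end{enumerate}
For every $n\ge2$, there is a totally reflexive module over an $n$-$\AGL$ ring whose Betti numbers have exactly this order of growth.
\end{thm}

We next turn to the module $K$ itself. Its Betti numbers are the Bass numbers of $R$, namely $\beta_i(K)=\ell_R(\Ext^{i+1}_R(k,R))$. Questions going back to Huneke ask whether this sequence increases, and whether it grows exponentially, when $R$ is not Gorenstein; see \cite{JL, CSV}. Exponential growth was recently proved by Lyle \cite{L}, but his estimates do not compare consecutive terms. Strict increase is known in embedding codepth at most three \cite{A2} and for several special families \cite{JL, CSV}. Kimura \cite{K} proved $\beta_1(K)>\beta_0(K)$ for all generically Gorenstein, non-Gorenstein rings. Let $\rmv(R)$ denote the embedding dimension of $R$.

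\begin{thm}\label{B}
Let $R$ be an $n$-$\AGL$ ring with $n\ge1$. Then
$$\beta_0(K)<\beta_1(K)<\beta_2(K)<\cdots$$
in each of the following cases.
\begin{enumerate}[$(1)$]
\item $\m^2K\subseteq R$.
\item $\rmv(R)\ge\binom n2+2$.
\item $n\le4$.
\end{enumerate}
\end{thm}

Thus in each rank the question can remain open only in finitely many embedding dimensions.

Avramov, Buchweitz, and \c Sega \cite{ABS} asked whether the vanishing of $\dim R+1$ consecutive modules $\Ext^i_R(\mathrm K_R,R)$ with $i>0$ makes $R$ Gorenstein. This is a strong form of the commutative Tachikawa conjecture. B\"ohmler and Marczinzik \cite{BM} have answered it negatively with an Artinian ring. In residue characteristic two, vanishing for all $i\gg0$ does suffice, by \cite[Corollary B]{TP}. In low rank we obtain the following, in every characteristic.

\begin{thm}\label{C}
Let $R$ be an $n$-$\AGL$ ring with $n\ge1$. If $n\le3$ or $\m^2K\subseteq R$, then $\Ext^i_R(K,R)\ne(0)$ for every $i\ge1$. If $n=4$, then $\Ext^i_R(K,R)\ne(0)$ for infinitely many $i$.
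\end{thm}

These theorems might suggest that $2$-AGL rings are as well behaved as complete intersections. They are not.

\begin{thm}\label{D}
\begin{enumerate}[$(1)$]
\item There is a $2$-$\AGL$ ring $R$ with a totally reflexive module $M$ and modules $N_q$ $(q\ge2)$ such that, for $i\ge1$, one has $\Ext^i_R(M,N_q)\ne(0)$ exactly when $i=q-1$ or $i=q$.
\item There is a $2$-$\AGL$ ring $R$ with a module $M$ of infinite G-dimension such that $\Ext^i_R(M,R)=(0)$ for all $i\ge1$.
\end{enumerate}
\end{thm}

Hence two is the least rank in which the phenomenon in (2), discovered by Jorgensen and \c Sega \cite{JS2}, can occur. We emphasize that Theorems \ref{B} and \ref{C} are partial answers: we settle neither Huneke's question nor the Tachikawa conjecture for arbitrary Cohen-Macaulay rings.

All our arguments rest on the self-dual module $K/R$, whose use follows \cite{GTT, GIT} and which is discussed in Section 2. In Section 3 we prove Theorem \ref{A} by length counts of the kind used in \cite{GP, HSV}; self-duality is what makes them sharp. Section 4 proves Theorem \ref{B} with Gulliksen's derivations on the acyclic closure of $k$, and Section 5 contains Theorem \ref{C} and the extension to higher dimension. In Section 6 we give a normal form for the resolutions which occur in rank two. We then prove Theorem \ref{D} by combining a complex from \cite{GP, JS1} with the idealizations of \cite[Section 3]{GIT}.

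All modules are finitely generated. We write $\mu(M)$ for the minimal number of generators, $\rmr(-)$ for the Cohen-Macaulay type, and $(-)^\vee$ for the Matlis dual.

\section{The module $K/R$}

In Sections 2--5, let $R$ be an $n$-AGL ring with $n\ge1$. We set
$$C=K/R,\qquad \fka=R:K,\qquad A=R/\fka,\qquad a=\ell_R(A).$$
Then $C$ is a nonzero faithful $A$-module. Since $\fkc\subseteq\fka$, we have $1\le a\le n$.

\begin{lem}\label{2.1}
The following assertions hold.
\begin{enumerate}[$(1)$]
\item $C\cong C^\vee$. In particular $\mu(C)=\ell_R(\Soc C)$.
\item $\Ext^i_R(M,R)\cong\Tor^R_{i-1}(M,C)^\vee$ for every module $M$ and every $i\ge3$. If $M$ is maximal Cohen-Macaulay, this also holds for $i=2$.
\item $\beta_0(K)=\beta_0(C)+1$, and $\beta_i(K)=\beta_i(C)$ for $i\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
All three come from the exact sequence $0\to R\to K\to C\to0$.

(1) Its $K$-dual is $0\to K:K\to K\to\Ext^1_R(C,K)\to0$. Here $K:K=R$, and $\Ext^1_R(C,K)\cong C^\vee$ by local duality.

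(2) The module $\Ext^j_R(M,K)$ vanishes for $j\ge2$, and for $j=1$ if $M$ is maximal Cohen-Macaulay. In the stated range we therefore have $\Ext^i_R(M,R)\cong\Ext^{i-1}_R(M,C)$. Now apply (1).

(3) Since $\m K\subseteq\m\overline R$ does not contain $1$, the map $k\to K/\m K$ is injective. The claim follows from the long exact sequence for $\Tor^R(-,k)$.
\end{proof}

Every module $Z$ of finite length can be written as $Z=k^{\oplus p}\oplus Z'$ with $\Soc Z'\subseteq\m Z'$, by splitting off as many copies of $k$ as possible.

\begin{lem}\label{2.2}
\begin{enumerate}[$(1)$]
\item If $A$ is Gorenstein, then $A$ is a direct summand of $C$.
\item If $\m^2C=(0)$, then $C=k^{\oplus p}\oplus C'$, where $\m C'$ and $C'/\m C'$ are $k$-vector spaces of the same dimension.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $C$ is faithful, some $c\in C$ is not killed by the simple socle of $A$. Then $Ac\cong A$, and this submodule splits off because $A$ is self-injective.

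(2) Choose the decomposition above. Then $\Soc C'=\m C'$, and Lemma \ref{2.1} (1) gives $p+\mu(C')=p+\ell_R(\m C')$.
\end{proof}

\section{Growth of Betti numbers over $n$-$\AGL$ rings}

In this section, let $M$ be a module with $\Ext^i_R(M,R)=(0)$ for $i\gg0$. Let $(F,\partial)$ be its minimal free resolution, and put $\beta_i=\beta_i(M)$. By Lemma \ref{2.1} (2), the complex $F\otimes_RC$ is exact in large degrees. We treat two cases, according to whether $A$ is Gorenstein.

\begin{prop}\label{3.1}
If $A$ is not Gorenstein, then for all $i\gg0$
$$\beta_{i+1}\le\max\{1,\,a-\rmr(A)-1\}\cdot\beta_i\le\max\{1,\,n-3\}\cdot\beta_i.$$
\end{prop}

\begin{proof}
Put $\mu=\mu(C)$. Take $i$ so that $F\otimes C$ is exact in degrees $i$ and $i+1$, and let $Z\subseteq F_i\otimes C$ be the image of $\partial_{i+1}\otimes C$.

The kernel of $F_{i+1}\otimes C\to Z$ consists of boundaries, so it lies in $\m(F_{i+1}\otimes C)$. Hence $\mu(Z)=\beta_{i+1}\mu$. The socle of $F_i\otimes C$ consists of cycles, so it lies in $Z$. By Lemma \ref{2.1} (1) we get $\ell_R(\Soc Z)=\beta_i\mu$.

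Write $Z=k^{\oplus p}\oplus Z'$ with $\Soc Z'\subseteq\m Z'$, and set $s=\ell_R(\Soc Z')$. Then $p+s=\beta_i\mu$. Since $Z\subseteq\m(F_i\otimes C)$, the module $Z'$ is killed by $\Soc A$. It therefore embeds in a direct sum of $s$ copies of the injective envelope of $k$ over $A/\Soc A$, which has length $a-\rmr(A)$. Consequently
$$\mu(Z')\le\ell_R(Z')-s\le(a-\rmr(A)-1)s.$$
Thus $\beta_{i+1}\mu=p+\mu(Z')\le\max\{1,a-\rmr(A)-1\}(p+s)$, which is the first inequality. The second holds because $a\le n$ and $\rmr(A)\ge2$.
\end{proof}

\begin{prop}\label{3.2}
Suppose that $A$ is Gorenstein. Up to a shift, the sequence $(\beta_i)_{i\gg0}$ is then the sequence of Betti numbers of an $A$-module. Moreover:
\begin{enumerate}[$(1)$]
\item If $\rmv(A)\le1$, then $\beta_i$ is eventually constant. If $A=k$, the constant is zero.
\item If $\rmv(A)\ge2$, then $\beta_{i+1}+\beta_{i-1}\le(a-2)\beta_i$ for all $i\gg0$.
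\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{2.2} (1), the complex $F\otimes A$ is exact in large degrees. Hence a tail of it is the minimal free resolution of an $A$-module. This gives the first assertion, and also (1), since in that case $A$ is a principal ideal ring.

For (2), set $N_i=\Coker(\partial_{i+1}\otimes A)$. For $i\gg0$, the module $N_{i+1}$ is the first syzygy of $N_i$ over $A$. We claim that $k$ is a direct summand of $N_i$ for only finitely many $i$. Indeed, as $A$ is self-injective, taking syzygies permutes the isomorphism classes of nonfree indecomposable $A$-modules. If the claim failed, two different syzygies of one indecomposable module would be isomorphic to $k$, and so $k$ would be periodic. This is impossible, because the Betti numbers of $k$ over $A$ are unbounded when $\rmv(A)\ge2$.

So $\Soc N_i\subseteq\m N_i$ for $i\gg0$. The module $N_i$ is the module of cycles in $F_{i-1}\otimes A$, and it contains the socle of that free module. Therefore
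\begin{equation}\label{len}
\ell_R(N_i)\ge\mu(N_i)+\ell_R(\Soc N_i)=\beta_i+\beta_{i-1}.
\end{equation}
It follows that $a\beta_i=\ell_R(N_i)+\ell_R(N_{i+1})\ge\beta_{i-1}+2\beta_i+\beta_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{A}$, assertions $(1)$--$(3)$]
If $A$ is not Gorenstein and $n\le4$, then $\beta_i$ is eventually non-increasing by Proposition \ref{3.1}, hence eventually constant. If $A$ is not Gorenstein and $n\ge5$, then $\beta_i=O((n-3)^i)$, and $n-3<n-2-\lambda_n^{-1}=\lambda_n$. The case where $A$ is Gorenstein with $\rmv(A)\le1$ is Proposition \ref{3.2} (1).

There remains the case where $A$ is Gorenstein with $\rmv(A)\ge2$. Here $4\le a\le n$, and
$$\beta_{i+1}+\beta_{i-1}\le(n-2)\beta_i\qquad(i\gg0).$$
If $n=4$, the integers $\beta_{i+1}-\beta_i$ are eventually non-increasing. They cannot then become negative, since all $\beta_i\ge0$. So they are eventually constant.

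If $n\ge5$, put $\delta_i=\beta_{i+1}-\lambda_n\beta_i$. The inequality reads $\delta_i\le\lambda_n^{-1}\delta_{i-1}$, so the $\delta_i$ are bounded above. As $\lambda_n>1$, this gives $\beta_i=O(\lambda_n^i)$.
\end{proof}

The next example completes the proof of Theorem \ref{A}.

\begin{ex}\label{3.3}
Let $B=k[[t^3,t^4,t^5]]$, let $D$ be a Gorenstein local $k$-algebra of length $n$ with residue field $k$, and set $R=B\otimes_kD$. Then $R$ is an $n$-AGL ring, and $M=B\otimes_kk$ is a totally reflexive $R$-module with $\beta_i(M)=\beta^D_i(k)$.
\begin{enumerate}[$(1)$]
\item If $D=k[y]/(y^n)$ with $n\ge2$, then $\beta_i(M)=1$ for all $i$.
\item If $n\ge4$ and $D$ is graded with Hilbert function $(1,n-2,1)$, then
$$\sum_{i\ge0}\beta_i(M)z^i=\frac1{1-(n-2)z+z^2}.$$
Hence $\beta_i(M)=i+1$ for $n=4$, and $\beta_i(M)$ has the order of $\lambda_n^i$ for $n\ge5$.
\end{enumerate}
\end{ex}

\begin{proof}
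The module $K=(B+Bt)\otimes_kD$ is a canonical fractional ideal of $R$, and $R[K]=k[[t]]\otimes_kD$. So $\fkc=t^3k[[t]]\otimes_kD$ and $R/\fkc\cong D$. The assertions on $M$ hold because $R$ is flat over the Gorenstein ring $D$, and (1) is clear.

In (2), the positive syzygies of $k$ over $D$ are killed by the square of the maximal ideal. They are indecomposable, and none is isomorphic to $k$. Thus equality holds in \eqref{len} for these modules, and $\beta_{i+1}=(n-2)\beta_i-\beta_{i-1}$ for all $i\ge1$.
\end{proof}

\section{Bass numbers of $n$-$\AGL$ rings}

For a local ring $B$, let $\varepsilon(B)$ be the dimension of the first homology of the Koszul complex on a minimal system of generators of its maximal ideal. One has $\varepsilon(B)\ge\rmv(B)-\dim B$, with equality exactly for complete intersections. Put $v=\rmv(R)$. Since $R$ is not Gorenstein,
\begin{equation}\label{eps}
\varepsilon(R)\ge v\ge3.
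\end{equation}

We recall some facts from \cite[Sections 6.3 and 7.1]{A1}. Let $R\langle X\rangle$ be an acyclic closure of $k$. Its exterior variables of degree one kill a minimal system of generators of $\m$. Its divided power variables of degree two kill cycles whose classes form a basis of the first Koszul homology. Both may be chosen at will. The complex $R\langle X\rangle$ is the minimal free resolution of $k$, so that
\begin{equation}\label{poin}
\sum_{i\ge0}\beta_i(k)z^i=\frac{(1+z)^v}{(1-z^2)^{\varepsilon(R)}}\,Q(z),
\end{equation}
where $Q(z)$ has non-negative coefficients and $Q(0)=1$.

For each variable $Y$ there is an $R$-linear chain derivation $\vartheta_Y$ of $R\langle X\rangle$ of degree $-|Y|$, compatible with divided powers. It satisfies $\vartheta_Y(Y)=1$ and kills all other variables of degree at most $|Y|$ (\cite[Lemma 6.3.3]{A1}).

For a module $N$ we write $\rmH(N)=\rmH(N\otimes_RR\langle X\rangle)=\Tor^R(N,k)$. Each $\vartheta_Y$ acts on $\rmH(N)$, naturally in $N$, and commutes up to sign with connecting homomorphisms.

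\begin{lem}\label{4.1}
Let $\fkb$ be an ideal with $\fkb N=(0)$, and let $Y$ be a variable with $\partial Y\in\fkb R\langle X\rangle$. Then multiplication by $Y$ acts on $\rmH(N)$, and the following hold.
\begin{enumerate}[$(1)$]
\item If $|Y|=1$, the kernel of multiplication by $Y$ on $\rmH(N)$ is $Y\,\rmH(N)$.
\item If $|Y|=2$, then $\vartheta_Y$ is surjective on $\rmH(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $Y$ is a cycle of $(R/\fkb)\otimes R\langle X\rangle$. If $|Y|=2$, so are its divided powers $Y^{(j)}$. Hence these elements act on $\rmH(N)$, and the Leibniz rule holds for this action. Let $h\in\rmH(N)$ be homogeneous.

In (1) we have $Y^2=0$ and $\vartheta_Y(Yh)=h-Y\vartheta_Y(h)$, which gives the claim.

In (2) we have $\vartheta_Y(Y^{(j+1)})=Y^{(j)}$. So $\vartheta_Y$ maps the finite sum $\sum_{j\ge0}(-1)^jY^{(j+1)}\vartheta_Y^{\,j}(h)$ to $h$, by telescoping.
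\end{proof}

We first consider case (1) of Theorem \ref{B}.

\begin{prop}\label{4.2}
If $\m^2C=(0)$, then $\beta_{i+1}(C)>\beta_i(C)$ for all $i\ge0$.
\end{prop}

\begin{proof}
Put $u_i=\beta_i(k)$ and $u_{-1}=0$. By \eqref{eps} and \eqref{poin}, the series
$$(1-z)^2\sum_{i\ge0}u_iz^i=\frac1{1-z}\cdot\frac{(1+z)^{v-3}}{(1-z^2)^{\varepsilon(R)-3}}\,Q(z)$$
has positive coefficients. Thus $u_{i+1}-2u_i+u_{i-1}>0$ for all $i\ge0$. In particular the $u_i$ increase strictly.

By Lemma \ref{2.2} (2), it remains to treat $C'$ when $b=\ell_R(\m C')=\mu(C')$ is positive. Let $\kappa_i$ be the dimension of the cokernel of the connecting map
$$\rmH_{i+1}(C'/\m C')\longrightarrow\rmH_i(\m C'),$$
and put $\kappa_{-1}=0$. The long exact sequence gives
$$\beta_i(C')=b(u_i-u_{i-1})+\kappa_i+\kappa_{i-1}.$$
Let $Y$ be any variable of degree two. By Lemma \ref{4.1} (2) with $\fkb=\m$, the operator $\vartheta_Y$ is surjective on $\rmH(\m C')$, hence also on the cokernel of the connecting map. So $\kappa_{i+1}\ge\kappa_{i-1}$, and
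$$\beta_{i+1}(C')-\beta_i(C')=b(u_{i+1}-2u_i+u_{i-1})+\kappa_{i+1}-\kappa_{i-1}>0.\qedhere$$
\end{proof}

The next result puts no restriction on the Loewy length of $C$.

\begin{prop}\label{4.3}
If $v\ge\varepsilon(A)+2$, then $\beta_{i+1}(C)>\beta_i(C)$ for all $i\ge0$.
\end{prop}

\begin{proof}
We begin by choosing the variables. Put $e=\rmv(A)$. Since $A$ is Artinian, $e\le\varepsilon(A)\le v-2$. Take a minimal system $x_1,\dots,x_v$ of generators of $\m$ with $x_1,\dots,x_{v-e}\in\fka$. Let $E=R\langle X_1,\dots,X_v\rangle$ be its Koszul complex. Then $\partial X_1,\partial X_2\in\fka$.

The complex $E\otimes A$ is the tensor product of the Koszul complex of $A$ with an exterior algebra on $X_1,\dots,X_{v-e}$ having zero differential. Hence
$$\rmH_1(E\otimes A)\cong k^{\oplus\varepsilon(A)}\oplus k^{\oplus(v-e)},$$
where the second component of a cycle records its first $v-e$ coefficients modulo $\m$. The cycles of $E_1$ have all their coefficients in $\m$. So the image of $\rmH_1(E)$ lies in the first summand, and by \eqref{eps} the kernel of $\rmH_1(E)\to\rmH_1(E\otimes A)$ has dimension at least $\varepsilon(R)-\varepsilon(A)\ge2$.

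A class in this kernel is represented by a cycle in $\fka E_1$. We may therefore construct $R\langle X\rangle$ with two variables $T_1,T_2$ of degree two satisfying $\partial T_1,\partial T_2\in\fka E_1$.

Now $X_1$, $X_2$, and the divided powers of $T_1$ and $T_2$ act on $H=\rmH(C)$. Set $\overline H=H/X_1H$ and $b_i=\dim_k\overline H_i$. Lemma \ref{4.1} (1) gives $\beta_i(C)=b_i+b_{i-1}$. The operators $\vartheta_{T_1}$ and $\vartheta_{T_2}$ commute with multiplication by $X_1$, so they act on $\overline H$. The action of $\vartheta_{T_1}$ is surjective by Lemma \ref{4.1} (2). Therefore
$$\beta_{i+1}(C)-\beta_i(C)=b_{i+1}-b_{i-1}=\dim_k\Ker\bigl(\vartheta_{T_1}:\overline H_{i+1}\to\overline H_{i-1}\bigr).$$

It remains to find a nonzero element of this kernel in each degree. Take $0\ne c\in H_0=C/\m C$. The elements $T_2^{(j)}c$ and $X_2T_2^{(j)}c$ have degrees $2j$ and $2j+1$, and they are killed by $\vartheta_{T_1}$. The operator $\vartheta_{T_2}^{\,j}$ takes them to $c$ and $X_2c$, so it suffices to see that these two elements are nonzero in $\overline H$. For $c$ this holds because $\overline H_0=H_0$. If $X_2c=X_1c'$ with $c'\in H_0$, then applying $\vartheta_{X_2}$ gives $c=0$, a contradiction.
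\end{proof}

\begin{lem}\label{4.4}
One has $\varepsilon(A)\le\binom a2$.
\end{lem}

\begin{proof}
Put $e=\rmv(A)\le a-1$. The second syzygy of $k$ over $A$ has length $ea-(a-1)$ and is minimally generated by $\binom e2+\varepsilon(A)$ elements. Hence $\varepsilon(A)\le(e-1)a+1-\binom e2$. The right-hand side increases with $e$ on $0\le e\le a-1$, and equals $\binom a2$ at $e=a-1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{B}$]
The ring $R$ is generically Gorenstein and not Gorenstein, so $\beta_1(K)>\beta_0(K)$ by \cite[Theorem 7.1]{K}. By Lemma \ref{2.1} (3), the remaining inequalities follow as soon as the Betti numbers of $C$ increase strictly. Thus case (1) follows from Proposition \ref{4.2}, and case (2) follows from Proposition \ref{4.3} and Lemma \ref{4.4}.

Suppose that $n\le4$. If $\m^2\subseteq\fka$, we are in case (1). If $\rmv(A)=1$, then $\varepsilon(A)=1$, and Proposition \ref{4.3} applies by \eqref{eps}. Otherwise $A$ has Hilbert function $(1,2,1)$. Then $\rmr(A)\le2$, and $\varepsilon(A)=\rmr(A)+1\le3$ by the Hilbert-Burch theorem. So Proposition \ref{4.3} applies when $v\ge5$.

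If $v\le4$, then $R$ has embedding codepth at most three. By \cite[Theorem 4.1]{A2}, the Bass numbers of every non-Gorenstein Cohen-Macaulay ring of such codepth increase strictly. This finishes the proof.
\end{proof}

\begin{rem}
The proofs use the rank only through the inequality $a\le n$. Hence Theorems \ref{A}, \ref{B}, and \ref{C} remain true with $\ell_R(R/(R:K))$ in place of $n$. Also, when $R/(R:K)$ is a complete intersection, Proposition \ref{4.3} requires only $\rmv(R)\ge\rmv(R/(R:K))+2$.
\end{rem}

\section{Nonvanishing of $\Ext^i_R(K,R)$}

When $C$ is small, the vanishing of a single Tor module already restricts the growth of a resolution.

\begin{lem}\label{5.1}
Suppose that $\m^2C=(0)$ or $\rmv(A)\le1$. If $\Tor^R_j(M,C)=(0)$ for some $j\ge1$, then $\beta_j(M)\le\beta_{j-1}(M)$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$.

Assume first that $\m^2C=(0)$, and write $C=k^{\oplus p}\oplus C'$ as in Lemma \ref{2.2} (2). If $p>0$, then $\beta_j(M)=0$. If $p=0$, the cycles of $F_j\otimes C$ are boundaries and so lie in $F_j\otimes\m C$. Hence the differential embeds $F_j\otimes(C/\m C)$ in $F_{j-1}\otimes\m C$. Since $C/\m C$ and $\m C$ have the same positive dimension, the inequality follows.

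Now assume that $\rmv(A)\le1$. Then $A$ is Gorenstein, so $F\otimes A$ is exact in degree $j$ by Lemma \ref{2.2} (1). The image of $F_j\otimes A$ in $F_{j-1}\otimes A$ is therefore minimally generated by $\beta_j(M)$ elements. Over the principal ideal ring $A$, a submodule of a free module of rank $\beta_{j-1}(M)$ needs at most $\beta_{j-1}(M)$ generators.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{C}$]
If $n\le3$, then $\m^2\subseteq\fka$ or $\rmv(A)=1$. So under the hypothesis of the first assertion, both Theorem \ref{B} and Lemma \ref{5.1} apply. Together they give $\Tor^R_j(K,C)\ne(0)$ for all $j\ge1$. By Lemma \ref{2.1} (2), we get $\Ext^i_R(K,R)\ne(0)$ for all $i\ge2$.

The case $i=1$ is known. A generically Gorenstein ring with $\Ext^i_R(\mathrm K_R,R)=(0)$ for $1\le i\le\dim R$ is Gorenstein (\cite{ABS}).

Finally, let $n=4$ and suppose that $\Ext^i_R(K,R)=(0)$ for $i\gg0$. Then $\beta_i(K)=O(i)$ by Theorem \ref{A}. This contradicts \cite[Theorem A]{L}, according to which the Bass numbers of every non-Gorenstein local ring grow exponentially.
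\end{proof}

These results pass to higher dimension through curve sections.

\begin{cor}
Let $B$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with canonical module $\mathrm K_B$. Suppose that $R=B/(f_1,\dots,f_{d-1})$ is an $n$-$\AGL$ ring with $n\ge1$, for some regular sequence $f_1,\dots,f_{d-1}$.
\begin{enumerate}[$(1)$]
\item If $n\ge2$, the bounds of Theorem $\ref{A}$ hold for every $B$-module $M$ with $\Ext^i_B(M,B)=(0)$ for $i\gg0$.
\item If $R$ satisfies one of the conditions of Theorem $\ref{B}$, then $\beta_i(\mathrm K_B)$ increases strictly.
\item If $n\le3$ or $\m^2K\subseteq R$, then no $d$ consecutive modules $\Ext^i_B(\mathrm K_B,B)$ with $i\ge1$ vanish.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N$ be a maximal Cohen-Macaulay $B$-module. Then $N$ and $N\otimes_BR$ have the same Betti numbers, and $\Ext^i_R(N\otimes_BR,R)\cong\Ext^i_B(N,R)$. By the Koszul resolution of $R$ over $B$, the last module is zero as soon as $\Ext^j_B(N,B)=(0)$ for $i\le j\le i+d-1$. Apply this to a high syzygy of $M$ and to $\mathrm K_B$.
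\end{proof}

\section{Totally reflexive modules over $2$-$\AGL$ rings}

In this section, let $R$ be a $2$-AGL ring and fix $x\in\m\setminus\fkc$. By \cite[Proposition 3.3]{CGKM}, we have $C\cong(R/\fkc)^{\oplus l}\oplus k^{\oplus p}$ with $l>0$. We say that a matrix is {\it in normal form} if it equals $xI+B$, where $I$ is an identity matrix and $B$ has entries in $\fkc$.

The following result contains \cite[Theorem 5.1]{GIT}. It also extends assertions (1) and (3) of \cite[Theorem 4.7]{GIT} from two-generated Ulrich ideals to arbitrary modules.

\begin{thm}\label{6.1}
Let $M$ be a module of infinite projective dimension. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\Ext^i_R(M,R)=(0)$ for $i\gg0$.
\item $K/R$ is a free $R/\fkc$-module, and in suitable bases all but finitely many differentials in the minimal free resolution of $M$ are in normal form.
\end{enumerate}
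These conditions imply $x^2\in\m\fkc$. If $M$ is totally reflexive and has no nonzero free summand, then all differentials in its minimal complete resolution can be put in normal form. In particular, $\mu(\Hom_R(M,R))=\beta_i(M)$ for all $i\ge0$ in that case.
\end{thm}

\begin{proof}
Let $(F,\partial)$ be a minimal complex of free modules. Modulo $\fkc$ we have $\partial_i=xD_i$ for a unique matrix $D_i$ over $k$, and
\begin{equation}\label{hom}
\ell_R(\rmH_i(F\otimes R/\fkc))=\dim_k\Ker D_i+\dim_k\Coker D_{i+1}.
\end{equation}
Take for $F$ the minimal free resolution of $M$. By Lemma \ref{2.1} (2), condition (1) says that $F\otimes C$ is exact in large degrees. As $\pd_RM=\infty$, this means that $p=0$ and that $D_i$ is invertible for $i\gg0$. Invertible matrices $D_i$ can be made identity matrices by successive changes of basis. This proves the equivalence.

If $\partial_i$ and $\partial_{i+1}$ are in normal form, a diagonal entry of $\partial_i\partial_{i+1}=0$ shows that $x^2\in\m\fkc$.

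Now let $F$ be the minimal complete resolution of a totally reflexive module without free summand. The dual $F^*$ is exact, and its cycles are maximal Cohen-Macaulay. Hence $F\otimes K\cong\Hom_R(F^*,K)$ is exact, and so is $F\otimes C$. By \eqref{hom}, every $D_i$ is invertible. The last assertion follows, since $F_{-1}$ has rank $\mu(\Hom_R(M,R))$.
\end{proof}

Two-generated Ulrich ideals have periodic resolutions (\cite[Proposition 4.6]{GIT}). We now show that the resolutions in Theorem \ref{6.1} can be quite different.

Let $k$ be a field with an element $\alpha\ne0$ which is not a root of unity. Let $\Lambda$ be the quotient of $k[x_1,\dots,x_5]$ by the quadrics
\begin{gather*}
\alpha x_1x_3+x_2x_3,\quad x_1x_4+x_2x_4,\quad x_3^2+\alpha x_1x_5-x_2x_5,\quad x_4^2+x_1x_5-x_2x_5,\\
x_1^2,\quad x_2^2,\quad x_3x_4,\quad x_3x_5,\quad x_4x_5,\quad x_5^2.
\end{gather*}
We use two facts from \cite{GP} and \cite[Section 1]{JS1}. The ring $\Lambda$ is Gorenstein with Hilbert function $(1,5,5,1)$. The complex $T$ with $T_i=\Lambda^{\oplus2}$ and
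$$d_i=\begin{pmatrix}x_1&\alpha^ix_3\\x_4&x_2\end{pmatrix}\qquad(i\in\mathbb Z)$$
is exact. Its dual is then exact as well, since $\Lambda$ is self-injective.

For $0\ne y=(y_1,y_2,y_3,y_4)\in k^4$, let $D_y=k[\epsilon]/(\epsilon^2)$. We regard it as a quotient of $\Lambda$ by $x_j\mapsto y_j\epsilon$ for $j\le4$ and $x_5\mapsto0$. Put $\Delta_i(y)=y_1y_2-\alpha^iy_3y_4$. The computation in \eqref{hom} gives
\begin{equation}\label{det}
\rmH_i(T\otimes D_y)=(0)\iff\rmH^i(\Hom_\Lambda(T,D_y))=(0)\iff\Delta_i(y)\Delta_{i+1}(y)\ne0.
\end{equation}
Let $G=\Lambda[[s]]$, and let $I_y$ be the kernel of the map $G\to D_y$ with $s\mapsto0$. We set $R_y=G\ltimes I_y$.

\begin{lem}\label{6.2}
The ring $R_y$ is a $2$-$\AGL$ ring. For all $i\in\mathbb Z$,
$$\rmH_i(T\otimes R_y)\cong\rmH_{i+1}(T\otimes D_y),\qquad\rmH^i(\Hom_\Lambda(T,R_y))\cong\rmH^{i-1}(\Hom_\Lambda(T,D_y)).$$
\end{lem}

\begin{proof}
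Write $I=I_y=sG+\fkb G$, where $\fkb=\Ker(\Lambda\to D_y)$. Then $G:I=G+s^{-1}(0:_\Lambda\fkb)$. The ideal $0:_\Lambda\fkb$ is the dual of $\Lambda/\fkb$, so it lives in degrees two and three. It is therefore contained in $\fkb$, and $(G:I)I\subseteq I$.

Thus $G:I=I:I$ is a proper module-finite birational extension of $G$. Its conductor is $I$, because $G$ is Gorenstein. For such an extension of a one-dimensional Gorenstein local ring, \cite[Theorem 3.6]{GIT} says that $G\ltimes I$ is a $2$-AGL ring if and only if $\ell_G(G/I)=2$. This holds here.

As $G$ is flat over $\Lambda$, the complexes $T\otimes G$ and $\Hom_\Lambda(T,G)$ are exact. The isomorphisms now follow from $R_y=G\oplus I$ and the exact sequence $0\to I\to G\to D_y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{D}$]
(1) Take $y=(1,1,0,0)$ and $R=R_y$. Then $\Delta_i(y)=1$ for all $i$. By \eqref{det} and Lemma \ref{6.2}, the complex $T\otimes R$ and its $R$-dual are exact. So $M=\Coker(d_1\otimes R)$ is totally reflexive.

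Let $N_q=D_{y'}$ with $y'=(1,1,\alpha^{-q},1)$, viewed as an $R$-module through $R\to G\to\Lambda$. For $i\ge1$ we have $\Ext^i_R(M,N_q)=\rmH^i(\Hom_\Lambda(T,N_q))$. Since $\Delta_i(y')=1-\alpha^{i-q}$ vanishes only for $i=q$, the assertion follows from \eqref{det}.

(2) Take $y=(1,1,1,1)$ and $R=R_y$. Then $\Delta_i(y)=0$ only for $i=0$. So $\rmH_i(T\otimes R)\ne(0)$ exactly for $i=-2,-1$, and $\rmH^i(\Hom_\Lambda(T,R))\ne(0)$ exactly for $i=0,1$.

Let $M=\Coker(d_2\otimes R)$. Its minimal free resolution is $T_{\ge1}\otimes R$. Hence all its Betti numbers equal $2$, and $\Ext^i_R(M,R)=(0)$ for $i\ge1$.

The dual $M^*=\Hom_R(M,R)$ is the module of cycles in $\Hom_\Lambda(T_1,R)$. It contains the images $w_1,w_2$ of the two basis vectors of $\Hom_\Lambda(T_0,R)$. The projection $R\to G$ maps $M^*$ to the module of cycles in $\Hom_\Lambda(T_1,G)$, which is minimally generated by the images of $w_1$ and $w_2$. So $w_1,w_2$ are linearly independent modulo $\m M^*$. They do not generate $M^*$, because $\rmH^1(\Hom_\Lambda(T,R))\ne(0)$. Therefore $\mu(M^*)\ge3$.

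Suppose that $M$ has finite G-dimension. Then it is totally reflexive, by the vanishing of $\Ext^{>0}_R(M,R)$. Write $M=M'\oplus R^{\oplus j}$, where $M'$ has no free summand. Theorem \ref{6.1} gives $\beta_0(M')=\beta_1(M')=2$, so $j=0$. The same theorem then gives $\mu(M^*)=2$, a contradiction.
\end{proof}

\end{document}
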